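\documentclass[12pt, final]{amsart}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[ON THE MOLN\'AR--ZALAR THEOREM]
{ON THE MOLN\'AR--ZALAR THEOREM FOR GROUP ALGEBRAS OF COMPACT GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Moln\'ar and Zalar on local
isometric automorphisms of $L^p(G)$, where $G$ is a compact metrizable
group. For $p\neq 2$ the proof covers every such group.
\end{abstract}
\maketitle

A linear map $\psi$ of a Banach algebra into itself is a \emph{local
isometric automorphism} if for each element $f$ there is an isometric
automorphism $\phi$, depending on $f$, with $\psi(f)=\phi(f)$.
Conditions of this kind were introduced by Kadison \cite{Kad} and by
Larson and Sourour \cite{LaSo}. Moln\'ar and Zalar \cite{MoZa}
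considered the convolution algebra $L^p(G)$ of a first countable
compact group. They proved that $\psi$ is an isometric automorphism
when $p\neq 2$, provided that $G$ is abelian, is finite, or has an
irreducible representation of dimension at least three. For $p=2$ they
reached the same conclusion when no irreducible representation has
dimension two. Later Alaminos, Extremera, Godoy and Villena \cite{AEGV}
classified the contractive Jordan isomorphisms between $L^1$-algebras
and applied this to \emph{surjective} local isometric automorphisms of
$L^1(G)$, for $G$ unimodular. As the argument of \cite{MoZa} always
gives surjectivity when $p\neq 2$, the two papers together remove the
proviso for $p=1$.

Both papers pass through maps which may reverse products, and the
reversal then has to be excluded. This note avoids that stage, and it
needs no separate proof of multiplicativity or of surjectivity. We
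prove the following statement, which contains the theorem of
\cite{MoZa}.

\begin{theorem}
Suppose that $G$ is a first countable compact group, that
$1\leq p\leq\infty$, and that one of the following holds:
\begin{itemize}
\item[(i)] $p\neq 2$;
\item[(ii)] $p=2$ and no irreducible representation of $G$ has
dimension two.
\end{itemize}
Then each local isometric automorphism of $L^p(G)$ is an isometric
automorphism.
\end{theorem}

\begin{remark}
Groups are Hausdorff, scalars are complex, and Haar measure has mass
one. By the Birkhoff--Kakutani theorem \cite[(8.3)]{HeRo} our $G$ is
metrizable. Hence it has a countable base, and $L^2(G)$ is separable.
\end{remark}

The plan is to compose $\psi$ with an isometric automorphism so that it
fixes one or two chosen self-adjoint functions, and then to check that
it is the identity. Normalizing at a diagonal element with distinct
eigenvalues and at a second element linking the diagonal positions is a
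familiar device for the 2-local maps of \v Semrl \cite{Sem}; see also
\cite{AKK}. Tian and Xu \cite{TiXu} use self-adjoint pairs $h,b$ with
trivial joint stabilizer, and the combination $h+ib$, in separable
$C^*$-algebras. Injective test functions occur in \cite{MoZa} for
finite groups and in \cite[Theorem 1]{CaMo} for sequence spaces.
Moln\'ar and Zalar point out that a continuous injective nonnegative
function would finish their argument, but that such a function need not
exist. Here a Borel function is enough, because we never restrict
$\psi$ to $C(G)$. We rely instead on the following elementary
observation, for which no novelty is claimed.

\begin{lemma}
Let $\Gamma$ be a group of $*$-automorphisms of a complex $*$-algebra
$\mathcal A$, and let $\psi:\mathcal A\to\mathcal A$ be a linear map
which agrees at each point with some member of $\Gamma$. Then for any
self-adjoint $a,b\in\mathcal A$ there is a single $\phi\in\Gamma$ with
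$\psi(a)=\phi(a)$ and $\psi(b)=\phi(b)$.
\end{lemma}

\begin{proof}
By hypothesis $\psi$ sends self-adjoint elements to self-adjoint
elements. Choose $\phi\in\Gamma$ agreeing with $\psi$ at $a+ib$, so
that
\[
\psi(a)+i\psi(b)=\phi(a)+i\phi(b).
\]
Taking adjoints gives $\psi(a)-i\psi(b)=\phi(a)-i\phi(b)$. Now add and
subtract.
\end{proof}

We quote two classical facts, both of which are also used in
\cite{MoZa}. The product and the involution of $L^p(G)$ are
\[
(f*g)(x)=\int_G f(y)g(y^{-1}x)\,dy,\qquad f^*(x)=\overline{f(x^{-1})}.
\]

The first fact is due to Strichartz \cite[Theorems 2, 3]{Stri}. If
$1\leq p\leq\infty$ and $p\neq 2$, each isometric automorphism of
$L^p(G)$ has the form
\begin{equation}\label{E:form}
\phi(f)=\tau\cdot(f\circ\varphi),
\end{equation}
where $\tau:G\to\mathbb T$ is a continuous character and $\varphi$ is a
continuous automorphism of $G$.

The second is the Peter--Weyl theorem with the orthogonality relations
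\cite[Section 27]{HeRo}. From each equivalence class of irreducible
representations take a unitary matrix representation $\sigma$, of
dimension $d_\sigma$. Index the rows and columns of these
representations by pairwise disjoint sets, called \emph{blocks}, and
put $e_{jk}(x)=d_\sigma\,\sigma(x)_{jk}$ for $j,k$ in the block of
$\sigma$. The functions $e_{jk}$ form an orthogonal basis of $L^2(G)$,
and
\begin{equation}\label{E:units}
e_{jk}^*=e_{kj},\qquad e_{jl}*e_{lk}=e_{jk},\qquad
e_{jl}*e_{mk}=0\quad(l\neq m).
\end{equation}
We write $f=\sum f_{jk}e_{jk}$ for $f\in L^2(G)$; the two indices of a
double subscript always lie in one block. Thus $f$ is self-adjoint
exactly when $f_{kj}=\overline{f_{jk}}$ for all $j,k$.

Every isometric automorphism $\phi$ of $L^p(G)$ preserves the
involution. For $p\neq 2$ this is immediate from \eqref{E:form}. For
$p=2$, let $L_f$ be the operator $g\mapsto f*g$ on $L^2(G)$. Its
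adjoint is $L_{f^*}$, and it determines $f$ by \eqref{E:units}. Since
$\phi$ is unitary, taking adjoints in $L_{\phi(f)}=\phi L_f\phi^{-1}$
gives $L_{\phi(f)^*}=L_{\phi(f^*)}$. So the Lemma applies, with
$\Gamma$ the group of isometric automorphisms of $L^p(G)$.

\begin{proof}[Proof of Theorem]
Let $\psi$ be a local isometric automorphism. For $\phi\in\Gamma$ the
map $\phi^{-1}\psi$ is again one, and we may replace $\psi$ by it.
Since the self-adjoint elements span $L^p(G)$, it suffices to show that
after such a replacement $\psi$ fixes all of them.

(i) Let $(U_n)_{n\geq 1}$ be a base of $G$, and put
\[
u=1+\sum_{n=1}^\infty 3^{-n}\mathbf 1_{U_n},\qquad
h(x)=(1+i)u(x)+(1-i)u(x^{-1}).
\]
The function $u$ is injective, because the $U_n$ separate points and
$3^{-n}>\sum_{m>n}3^{-m}$. The function $h$ is bounded, Borel and
self-adjoint. It is injective since
$\operatorname{Re}h+\operatorname{Im}h=2u$, and $|\arg h|<\pi/4$ since
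$u>0$.

The identity is the only $\phi\in\Gamma$ which fixes $h$. Indeed, by
\eqref{E:form} such a $\phi$ satisfies $\tau(x)h(\varphi(x))=h(x)$
almost everywhere. Then $\operatorname{Re}\tau>0$ almost everywhere. A
nontrivial character has integral zero, so $\tau=1$. Injectivity of $h$
now gives $\varphi(x)=x$ almost everywhere, and $\phi$ is the identity.

We may assume that $\psi(h)=h$. If $f$ is self-adjoint, the Lemma gives
$\phi\in\Gamma$ with $\phi(h)=h$ and $\phi(f)=\psi(f)$. Hence
$\psi(f)=f$.

(ii) The basis $(e_{jk})$ is countable. Taking the coefficients small
enough, we can therefore choose self-adjoint elements
\[
h=\sum_j\lambda_je_{jj},\qquad b=\sum_{j,k}b_{jk}e_{jk}
\]
of $L^2(G)$ such that the $\lambda_j$ are pairwise distinct real
numbers and all $b_{jk}=b_{kj}$ are positive.

By \eqref{E:units}, the solutions $a$ of the equations
$h*a=\lambda_ja$, $a*h=\lambda_ka$ are exactly the multiples of
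$e_{jk}$. So if $\phi\in\Gamma$ fixes $h$, then
$\phi(e_{jk})=c_{jk}e_{jk}$ for some nonzero scalars $c_{jk}$. Applying
$\phi$ to \eqref{E:units} gives $c_{jk}=c_{jl}c_{lk}$, and in
particular $c_{jj}=1$.

By the Lemma we may assume that $\psi(h)=h$ and $\psi(b)=b$. For each
self-adjoint $f$, the Lemma applied to $h$ and $f$ then yields scalars
$c_{jk}$, depending on $f$, with
\begin{equation}\label{E:diag}
\psi(f)_{jk}=c_{jk}f_{jk},\qquad c_{jk}=c_{jl}c_{lk},\qquad c_{jj}=1.
\end{equation}
Applied to a difference, this shows that \emph{if two self-adjoint
elements have the same coefficient at some position, then so do their
images under $\psi$}.

Fix a self-adjoint $f$ and a position $(j,k)$. We show that
$\psi(f)_{jk}=f_{jk}$. For $j=k$ this is contained in \eqref{E:diag}.
If $j\neq k$, then by hypothesis their block contains a third index
$l$. Let $g$ be the self-adjoint element obtained from $b$ by replacing
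$b_{jk},b_{kj}$ with $f_{jk},f_{kj}$. As $g$ agrees with $b$ at
$(j,l)$, we have
\[
\psi(g)_{jl}=\psi(b)_{jl}=b_{jl}=g_{jl}\neq 0,
\]
and the same holds at $(l,k)$. Thus the scalars which \eqref{E:diag}
attaches to $g$ satisfy $c_{jl}=c_{lk}=1$, whence $c_{jk}=1$. As $g$
agrees with $f$ at $(j,k)$, we conclude that
\[
\psi(f)_{jk}=\psi(g)_{jk}=g_{jk}=f_{jk}.\qedhere
\]
\end{proof}

\begin{remark}
We add three comments, none of which is needed for the proof.

First, we compare the argument with that of \cite{MoZa}. For $p\neq 2$
that paper follows \eqref{E:form} with a reflexivity lemma for the
isometries of $C(X)$, based on the Banach--Stone and Russo--Dye
theorems. It then uses Scott's theorem on half-homomorphisms of groups
and an extension from $C(G)$ to $L^p(G)$. For $p=2$ it shows that
$\psi$ is a Jordan homomorphism, obtains surjectivity from a study of
Jordan ideals, and quotes the form of the isometric Jordan
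automorphisms. Both cases end by excluding transposition. None of these
steps is used above.

Second, the hypothesis in (ii) is necessary, as shown in \cite{MoZa}.
Each $2\times 2$ matrix is unitarily similar to its transpose, so
transposing a single block of size two gives a local isometric
automorphism which is not multiplicative. In our proof the hypothesis
serves only to supply the index $l$.

Third, Moln\'ar and Zalar showed that first countability cannot be
dropped when $p=2$, and expected the same for $p\neq 2$. Their
permutation argument can be adapted to confirm this. Let
$G=\{-1,1\}^\Lambda$ with $\Lambda$ uncountable, and let
$\alpha:\Lambda\to\Lambda$ be injective but not surjective. The map
$x\mapsto x\circ\alpha$ is a continuous homomorphism of $G$ onto
itself, so it preserves Haar measure, and $\psi(f)(x)=f(x\circ\alpha)$
defines a linear map on $L^p(G)$. Each $f\in L^p(G)$ is the almost
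everywhere limit of a sequence of trigonometric polynomials, and so has
a representative depending only on a countable set $S$ of coordinates.
The sets $\Lambda\setminus S$ and $\Lambda\setminus\alpha(S)$ have the
same cardinality, so $\alpha|_S$ extends to a permutation $\gamma$ of
$\Lambda$. Then $\psi(f)(x)=f(x\circ\gamma)$, and
$x\mapsto x\circ\gamma$ is a continuous automorphism of $G$. Hence
$\psi$ is a local isometric automorphism. It is not surjective, since
every function in its range is invariant under a change of sign in any
coordinate outside $\alpha(\Lambda)$.
\end{remark}

\begin{thebibliography}{AEGV}

\bibitem[AEGV]{AEGV}
J. Alaminos, J. Extremera, C. Godoy and A.R. Villena,
\emph{Isometric Jordan isomorphisms of group algebras},
arXiv:2407.00489.

\bibitem[AKK]{AKK}
Sh. Ayupov, K. Kudaybergenov and T. Kalandarov,
\emph{2-Local automorphisms on $AW^*$-algebras},
arXiv:1908.11633.

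\bibitem[CaMo]{CaMo}
F. Cabello S\'anchez and L. Moln\'ar,
\emph{Reflexivity of the isometry group of some classical spaces},
arXiv:math/0108056.

\bibitem[HeRo]{HeRo}
E. Hewitt and K.A. Ross,
\emph{Abstract Harmonic Analysis I, II},
Springer, 1963, 1970.

\bibitem[Kad]{Kad}
R.V. Kadison,
\emph{Local derivations},
J. Algebra \textbf{130} (1990), 494--509.

\bibitem[LaSo]{LaSo}
D.R. Larson and A.R. Sourour,
\emph{Local derivations and local automorphisms of $B(X)$},
Proc. Sympos. Pure Math. \textbf{51}, Part 2 (1990), 187--194.

\bibitem[MoZa]{MoZa}
L. Moln\'ar and B. Zalar,
\emph{On local automorphisms of group algebras of compact groups},
Proc. Amer. Math. Soc. \textbf{128} (2000), 93--99.
Our comments refer to the version arXiv:math/9806103.

\bibitem[Sem]{Sem}
P. \v Semrl,
\emph{Local automorphisms and derivations on $B(H)$},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

\bibitem[Stri]{Stri}
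R.S. Strichartz,
\emph{Isomorphisms of group algebras},
Proc. Amer. Math. Soc. \textbf{17} (1966), 858--862.

\bibitem[TiXu]{TiXu}
Y. Tian and J. Xu,
\emph{Local and 2-local rigidity on $C^*$-algebras},
arXiv:2612.09527.

\end{thebibliography}

\end{document}
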